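\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tG}{{G^*}}
\newcommand{\oG}{{\widehat G}}
\newcommand{\fG}{{\tilde G_\tau}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{A short proof that Jaccard filtering recovers the metric\\ behind a perturbed network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noise in the edges of a network can destroy its shortest path metric. Parthasarathy, Sivakoff, Tian and Wang proved that, for a random geometric graph with random insertions and deletions, discarding the edges of small Jaccard index restores this metric up to a factor of $2$. We give a short, self-contained proof of their theorem. We classify common neighbors, rather than edges, as true or false, and apply one elementary tail bound twice. Insertions and deletions are handled together, and the admissible range of parameters becomes wider.
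\end{abstract}

\section{Introduction}

The edges of a network often record which objects are close in some unobserved space. Graph distances then say something about that space, but they are fragile: one spurious edge can bring two remote regions together. A popular remedy is to distrust any edge whose endpoints have few neighbors in common.

Parthasarathy, Sivakoff, Tian and Wang \cite{PSTW} justified this remedy for a proximity graph $\tG$ that is sampled from a doubling measure and then perturbed at random. Their main theorem says that filtering by the Jaccard index yields a $2$-approximation of the metric of $\tG$. Kahle, Tian and Wang \cite{KTW} later studied a filter based on cliques. It tolerates more insertions, but needs a more regular measure and gives a factor of $3$. Common neighbors have also been used to recover communities \cite{GMPS} and vertex positions \cite{DDHM} in other geometric models. For the theorem of \cite{PSTW} itself, the original proof is the only earlier one we know.

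\paragraph{Our work.}
The proof in \cite{PSTW} has three probabilistic parts. The first finds a detour around each deleted edge. The second shows that true edges have large index, by concentrating its numerator and denominator separately. The third and hardest shows that an inserted edge has small index if its endpoints have no common neighbor in $\tG$. It conditions on an intersection of balls being empty of sample points, renormalizes the measure, and estimates numerator and denominator again, in two cases according to the insertion probability $q$.

Two observations remove most of this work. First, call an observed common neighbor of $u$ and $v$ \emph{false} if at least one of its edges to them was inserted, and \emph{true} otherwise. Wherever a node lies, its chance of being a false common neighbor is at most $q$ times its chance of being adjacent to $u$ or $v$. This holds for every pair and uses no geometry, so there is no need to condition on an empty region. Second, testing a ratio against a threshold only requires knowing which of two sums is larger. Neither sum has to be estimated alone. The detours then need no argument of their own, since the inequality that keeps a true edge also supplies a true common neighbor.

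\paragraph{Remarks and discussion.}
We retain two ideas from \cite{PSTW}: applying the doubling condition at the midpoint of a true edge (Lemma~\ref{lem:means}(c) below), and comparing metrics by replacing edges with paths of length two. Our tail bound is an instance of the exponential moment method of Chernoff and Hoeffding \cite{Ch,Ho}. Rewriting a Jaccard index through one sum of independent terms is also a known device; Feng, Guo and Hu \cite{FGH} use it to obtain limit laws in Erd\H{o}s--R\'enyi graphs. No result of these papers is assumed below.

\section{Model for the observed network}

We work in the setting of \cite[Section 2]{PSTW}. Throughout, $(X,d_X)$ is a compact geodesic metric space, $\B(x,t)$ is the open ball of radius $t$ about $x$, and $\mu$ is a Borel probability measure on $X$ that is $L$-doubling in the following sense.

\begin{definition}[Doubling measure]
The measure $\mu$ is \emph{$L$-doubling} if $0<\mu(\B(x,2t))\le L\,\mu(\B(x,t))$ for all $x\in X$ and $t>0$. In particular $L\ge1$.
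\end{definition}

\paragraph{Network model.}
The node set $V$ consists of $n\ge3$ independent samples from $\mu$. Distinct nodes $u,v$ are adjacent in the \emph{true graph} $\tG$ when $d_X(u,v)\le r$. Given the nodes, the \emph{observed graph} $\oG$ contains each edge of $\tG$ with probability $1-p$ and each other pair with probability $q$, independently for all pairs.

\begin{definition}[Jaccard filtering]
Let $N(u)$ be the set of neighbors of $u$ in $\oG$. The \emph{Jaccard index} of an edge $uv$ of $\oG$ is
\[
\rho_{u,v}=\frac{|N(u)\cap N(v)|}{|N(u)\cup N(v)|}.
\]
For $\tau>0$, the \emph{filtered graph} $\fG$ has node set $V$ and keeps the edges of $\oG$ with $\rho_{u,v}\ge\tau$.
\end{definition}

\paragraph{Problem statement and main results.}
Write $d_G$ for the shortest path metric of an unweighted graph $G$, with value $\infty$ between components. We want $d_\fG$ to be a \emph{$2$-approximation} of $d_\tG$, meaning that $\frac12d_\tG\le d_\fG\le2d_\tG$. Theorem~\ref{thm:general} gives this with an explicit probability for every $n$. Substituting the parameters of \cite{PSTW} gives their main theorem, stated here as Theorem~\ref{thm:main}.

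\section{Estimates for one pair of nodes}

As in \cite{PSTW}, balls at the scale of $r$ must carry some mass.
\begin{description}
\item[{\sf [Assumption-R]}] There is a number $s\ge\frac{12\ln n}{n-2}$ with $\mu(\B(x,r/2))\ge s$ for every $x\in X$.
\end{description}

\subsection{Comparing two sums}

Our only tail bound says that a sum rarely catches up with another sum of twice its mean. The two sums may depend on each other.

\begin{lemma}\label{lem:compare}
Let $(\alpha_i,\beta_i)$, $1\le i\le m$, be independent copies of a random pair $(\alpha,\beta)\in[0,1]^2$ with $\E\beta\ge2\,\E\alpha$. Then $\Prob\big[\sum_i\alpha_i\ge\sum_i\beta_i\big]\le e^{-m\E\beta/12}$.
\end{lemma}

\begin{proof}
By convexity, $(3/2)^\alpha\le1+\alpha/2$ and $(2/3)^\beta\le1-\beta/3$. Multiplying, and dropping the term $-\alpha\beta/6$, we get
\[
\E\,(3/2)^{\alpha-\beta}\le1+\tfrac12\E\alpha-\tfrac13\E\beta\le1-\tfrac1{12}\E\beta\le e^{-\E\beta/12}.
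\]
Now use independence and apply Markov's inequality to $(3/2)^{\sum_i(\alpha_i-\beta_i)}$.
\end{proof}

\subsection{True and false common neighbors}

Take two distinct nodes $u,v$. For every other node $w$, define three indicator variables:
\begin{align*}
U_w=1&\iff\text{at least one of $uw,vw$ is in $\oG$},\\
T_w=1&\iff\text{both $uw,vw$ are in $\oG$, and both are in $\tG$},\\
F_w=1&\iff\text{both $uw,vw$ are in $\oG$, but not both are in $\tG$}.
\end{align*}
Let $U,T,F$ be their sums over $w$; we leave the pair $u,v$ out of the notation. If $uv$ is an edge of $\oG$, then $N(u)\cup N(v)$ also contains $u$ and $v$, so
\begin{equation}\label{eq:kept}
uv\text{ is kept in }\fG\iff T+F\ge\tau(U+2).
\end{equation}

Condition on the positions of $u$ and $v$. The triple $(U_w,T_w,F_w)$ then depends only on the position of $w$ and on the random choices for $uw$ and $vw$. Hence these $n-2$ triples are independent and identically distributed, and it is enough to compare the means for a single $w$.

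\begin{lemma}\label{lem:means}
Under {\sf Assumption-R}, and given any positions of $u$ and $v$:
\begin{enumerate}
\item[(a)] $\E U_w\ge(1-p)s$;
\item[(b)] $\E F_w\le q\,\E U_w$;
\item[(c)] if $d_X(u,v)\le r$, then $\E T_w\ge\dfrac{(1-p)^2}{L^2+2q/s}\,\E U_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $U_w=1$ whenever $w\in\B(u,r/2)$ and $uw$ is not deleted.

(b) Fix the position of $w$ too. If both $uw$ and $vw$ are in $\tG$, then $F_w=0$. Otherwise, say $uw$ is not in $\tG$. Then $\Prob[F_w=1]=q\,\Prob[vw\text{ is in }\oG]\le q\,\Prob[U_w=1]$. Average over the position of $w$.

(c) Let $z$ be the midpoint of a geodesic from $u$ to $v$, and put $b=\mu(\B(z,r/2))\ge s$. Every point of $\B(z,r/2)$ is within distance $r$ of both $u$ and $v$, so $\E T_w\ge(1-p)^2b$. A node outside $\B(z,2r)$ can be joined to $u$ or $v$ only by an insertion. Doubling twice therefore gives
\[
\E U_w\le\mu(\B(z,2r))+2q\le L^2b+2q\le(L^2+2q/s)\,b.\qedhere
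\]
\end{proof}

\section{Recovering the metric of $\tG$}

We now compare $\tau U$ with each of the two counts $F$ and $T$. It will follow that the endpoints of any edge of $\tG$ or of $\fG$ are joined by a path of length two that lies in both graphs.

\begin{theorem}\label{thm:general}
Suppose that {\sf Assumption-R} holds and that $\tau>0$ satisfies
\begin{equation}\label{eq:window}
2q\le\tau\le\frac{(1-p)^2}{4(L^2+2q/s)}.
\end{equation}
Then $d_\fG$ is a $2$-approximation of $d_\tG$ with probability at least $1-n^2e^{-(1-p)\tau s(n-2)/12}$.
\end{theorem}

\begin{proof}
Note that $\tau\le1/4$. Given the positions of $u$ and $v$, apply Lemma~\ref{lem:compare} with $m=n-2$ to $(\alpha,\beta)=(F_w,\tau U_w)$ and, if $d_X(u,v)\le r$, also to $(\alpha,\beta)=(\tau U_w,T_w/2)$. In both cases Lemma~\ref{lem:means} and \eqref{eq:window} give $\E\beta\ge2\,\E\alpha$ and $\E\beta\ge\tau\,\E U_w\ge(1-p)\tau s$. Average over the positions and take a union bound over the $2\binom n2\le n^2$ events. With the stated probability,
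\begin{equation}\label{eq:event}
F<\tau U\ \text{ for every pair of nodes},\qquad \tau U<T/2\ \text{ for every edge of }\tG.
\end{equation}
Assume \eqref{eq:event}. It has two consequences.
\begin{enumerate}
\item[(i)] \emph{Every edge of $\tG$ or of $\fG$ has $T\ge1$.} For an edge of $\tG$ we have $T>2\tau U\ge0$. For an edge of $\fG$, \eqref{eq:kept} gives $T+F\ge\tau(U+2)>F$.
\item[(ii)] \emph{Every edge of $\tG$ that is present in $\oG$ is kept in $\fG$.} This follows from \eqref{eq:kept}, because $\tau(U+2)<T/2+1/2\le T$.
\end{enumerate}
Let $uv$ be an edge of $\tG$ or of $\fG$. By (i), some path $u,w,v$ lies in both $\tG$ and $\oG$. By (ii), it lies in $\fG$ as well. So any path in one of $\tG,\fG$ can be replaced, edge by edge, with a walk of twice its length in the other. Thus $d_\fG\le2d_\tG$ and $d_\tG\le2d_\fG$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.4]{PSTW}}]\label{thm:main}
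Suppose that {\sf Assumption-R} holds, $p\le\frac14$, $q\le\min\{\frac18,cs\}$ and $sn=\omega(\ln n)$. The parameters, including $c$, may depend on $n$. Put $\varepsilon_n=\frac{48\ln n}{s(n-2)}=o(1)$. If
\[
\frac{(c+2)q}{1-p}+\varepsilon_n<\tau<\frac{(1-p)^2}{\big(10+\frac5{3\ln n}+20c\big)L^2},
\]
then $d_\fG$ is a $2$-approximation of $d_\tG$ with probability at least $1-1/n$.
\end{theorem}

\begin{proof}
We have $c\ge q/s\ge0$. Hence $\tau>2q$ and $4(L^2+2q/s)\le(10+20c)L^2$, so \eqref{eq:window} holds. Since $\tau>\varepsilon_n$ and $1-p\ge\frac34$, the failure probability in Theorem~\ref{thm:general} is at most $n^2e^{-3\ln n}=1/n$.
\end{proof}

\paragraph{Discussion of the parameter range.}
The statement in \cite{PSTW} writes $o(1)$ where we have $\varepsilon_n$. The term it abbreviates, given in Lemma~4.3 there, is
\[
\frac{2(c+2)}{1-p}\sqrt{\frac{\ln n}{s(n-2)}}.
\]
This is at least $\varepsilon_n$ once $s(n-2)\ge144\ln n$, hence for all large $n$. So Theorem~\ref{thm:main} covers the whole original range of thresholds.

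Theorem~\ref{thm:general} covers more. Fix $L$ and any $p<1$, and take $\tau=\max\big\{2q,\frac{36\ln n}{(1-p)s(n-2)}\big\}$. Then \eqref{eq:window} holds, and the failure probability is at most $1/n$, provided that
\[
sn\ge C\ln n\qquad\text{and}\qquad q\le C^{-1}\min\{\sqrt s,\ s^2n/\ln n\}
\]
for a large enough constant $C=C(L,p)$. By comparison, the original range requires $cq<1/(20c)$ with $c\ge q/s$, which forces $q<s^{2/3}$.

\paragraph{Locally doubling measures.}
We used the doubling inequality only at the radii $r/2$ and $r$. The proof therefore also gives the extension in \cite{PSTW} to measures that are doubling only for radii up to some $R_0>r$.

\section{Concluding remarks}

The proof separates the two constraints on the threshold. To reject short-cuts, $\tau$ must dominate the insertion probability and a sampling error of order $\ln n/((1-p)sn)$; neither doubling nor geodesics play a part in this. To retain true edges, $\tau$ must lie below the relative overlap of neighboring balls, which is the only place where those two hypotheses enter. We have chosen the constants for ease of checking and have not tried to optimize them.

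\begin{thebibliography}{9}

\bibitem{Ch} H.~Chernoff. A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. \emph{Ann. Math. Statist.} 23 (1952), 493--507.

\bibitem{DDHM} V.~Dani, J.~D\'iaz, T.~P.~Hayes and C.~Moore. Reconstruction of random geometric graphs: breaking the $\Omega(r)$ distortion barrier. arXiv:2107.14323.

\bibitem{FGH} Q.~Feng, S.~Guo and Z.~Hu. Average Jaccard index of random graphs. arXiv:2311.09804.

\bibitem{GMPS} S.~Galhotra, A.~Mazumdar, S.~Pal and B.~Saha. Community recovery in the geometric block model. \emph{J. Mach. Learn. Res.} 24(338) (2023), 1--53.

\bibitem{Ho} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{KTW} M.~Kahle, M.~Tian and Y.~Wang. Local cliques in ER-perturbed random geometric graphs. In \emph{ISAAC 2019}, LIPIcs 149, 29:1--29:22. arXiv:1810.08383.

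\bibitem{PSTW} S.~Parthasarathy, D.~Sivakoff, M.~Tian and Y.~Wang. A quest to unravel the metric structure behind perturbed networks. In \emph{SoCG 2017}, LIPIcs 77, 53:1--53:16. Statement numbers refer to arXiv:1703.05475.

\end{thebibliography}

\appendix
\section{Two conventions in the main theorem}

This appendix is not used in the proof. It shows that two conventions in our reading of \cite[Theorem 4.4]{PSTW} cannot be dropped.

\paragraph{The space is geodesic.}
This standing assumption of \cite{PSTW} is used in the proof there, although the theorem does not repeat it. Without it, take $X=[0,1]\cup[2,3]$ with the distance of the line and the uniform measure, which is $4$-doubling. Let $p=q=0$, $c=1$, $s=\frac14$, $\tau=10^{-3}$ and $r=1+\tau/2$. For a true edge $uv$ between the two intervals, $N(u)\cup N(v)=V$, while all common neighbors lie in $[1-\tau/2,1]\cup[2,2+\tau/2]$, a set of mass $\tau/2$. With high probability such edges exist and all have index below $\tau$. Then $\tG$ is connected and $\fG$ is not.

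\paragraph{The term $o(1)$ is not an arbitrary null sequence.}
In particular, it cannot be zero. Take the uniform measure on a circle of length $1$, with $L=2$, $r=s=\frac1{10}$, $p=0$, $c=1$, $q=\frac1{4n}$ and $\tau=\frac1n>3q$. With high probability, two fixed antipodal arcs of length $\frac1{10}$ each contain at least $n/20$ nodes. Given such positions, each node of the first arc receives at least two inserted edges to the second, independently and with probability bounded away from $0$. So with high probability some node does. Its two edges lie in a triangle, hence have index at least $1/n$ and are kept. Yet their endpoints are at distance at least $4$ in $\tG$.

\end{document}
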